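\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}
\newcommand{\R}{\mathbb R}
\def\Id{\mathbf{Id}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\tb{\mathbf{t}}
\def\nb{\mathbf{n}}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Cleavage laws for nonlinearly elastic plates and the breakdown of Griffith's square root law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
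We determine the energy which a crack releases in a long plate under uniaxial tension, starting from three-dimensional, frame indifferent elasticity. For a notch of depth $a$ in a plate of thickness $h$ at strain $\delta$ we prove matching upper and lower bounds. They show that the scaling of linearized fracture mechanics is correct if and only if $\delta\lesssim (h/a)^2$. As the size grows at fixed thickness, the critical strain decays like $a^{-1/2}$, as in Griffith's theory, then like $a^{-4/5}$, and finally like $a^{-2/3}$. In the last regime we find the sharp law without assumptions on the crack geometry: in a long and wide plate, the largest energy per unit thickness which a crack of area $ah$ can release is asymptotically $\frac{8}{3\pi}\alpha\delta^{3/2}a^2$, where $\alpha$ is Young's modulus. A straight edge notch attains this value.
\end{abstract}

\tableofcontents

\section{Introduction}

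Griffith \cite{Gr} compared the surface energy of a crack of length $a$ in a stretched plate with the elastic energy which the crack releases. In linearized elasticity the latter is of order $\delta^2a^2$ per unit thickness, where $\delta$ is the applied strain. The strength is then proportional to $a^{-1/2}$. Since large specimens fail at small strains, one expects this computation to become more accurate as $a$ increases.

In the variational formulation of Francfort and Marigo \cite{FM} this expectation can be examined rigorously. Following the passage from finite to linearized elasticity in \cite{DNP}, Friedrich \cite{F1} identified linearized Griffith energies as $\Gamma$-limits of frame indifferent ones, for planar deformations with bounded gradient and arbitrary cracks. He deduced a cleavage law for a rectangle with free lateral sides. Related results concern evolutions with a restricted class of cracks \cite{NT} and nonsimple materials in any dimension \cite{F2}. In all of them the shape of the body is fixed while the strain tends to zero. Thin brittle bodies have been treated at the membrane scale \cite{BF}, at the bending scale \cite{Sch} (see \cite{FKZ,SS} for plates with voids), and within linearized elasticity \cite{AT}.

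None of these limits describes a long crack in a plate of given thickness. There the strain $\delta$ and the ratio $h/a$ are small simultaneously, and the plate may leave its plane. We study this situation for a long plate with free lateral sides and find that linearization fails, whatever the thickness. The energy released by a notch is of order
$$\delta^2a^2\,\min\Big\{1+\frac{a\sqrt\delta}{h},\ \frac1{\sqrt\delta}\Big\}$$
(Theorem \ref{th:scaling}). Thus the square root law is only an intermediate regime. It is followed by the laws $a^{-4/5}$ and $a^{-2/3}$. For the last one we compute the constant and show that no crack of the same area, however irregular, does asymptotically better than an edge notch (Theorem \ref{th:sharp}). The effect is purely geometric: in our constructions the nonlinear strain is $O(\delta)$ at every point.

It has long been known in engineering that cracked sheets buckle under tension and that this lowers their strength \cite{DS,RRB}. Crack tips in tension field theory are studied in \cite{MAR}. For the variational theory of tension fields we refer to \cite{CMM,Pi}, and for the competition of bending and tension in uncracked sheets to \cite{BK,CM}. We are not aware of an earlier derivation of the size effect above.

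The mechanism is the following. The material behind a crack is unloaded. In a flat plate the load returns to it within a distance $a$, but this requires transverse stresses of both signs. A thin plate avoids them by curling about the tensile axis. When bending is negligible, the unloaded region has length $a/\sqrt\delta$, and after rescaling the strain takes the form $1+v_t+\frac12v_x^2$ for a scalar function $v$. The dual of the resulting problem is the imaginary time action of a polytropic gas in which an interval is forced to be empty. This problem has been solved by the hodograph method in the physics literature \cite{AG,YGK}. We claim no novelty for its solution, but we verify everything that we use.

The bounds from above on the released energy rest on different ideas in the two theorems. For the scaling law we combine the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} with the compatibility of the metric. This shows that a long unloaded region needs both curvature and a tilt of the loaded fibers. For arbitrary cracks we use no rigidity estimate. We pass to the limit in the longitudinal component only, and then construct a stress field which avoids the limiting crack. This field is a convex combination of translates of the optimal one in Lagrangian coordinates, where the energy is convex (this is the displacement convexity of McCann \cite{Mc}). The translations are selected by Brouwer's theorem.

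Let us state the limits of the results. As in \cite{F1}, critical loads are defined by a comparison of energies, and we do not study crack propagation. We determine extremal energies, and do not prove a full $\Gamma$-convergence theorem. Our constructions use that the lateral sides are free.

Section \ref{s:main} contains the model and the statements, and Section \ref{s:pre} two preliminary lemmas. In Section \ref{s:limit} we solve the limiting problem. Section \ref{s:constr} provides the curled deformations. The bounds from above are proved in Sections \ref{s:upper} and \ref{s:arb}.

\section{The model and main results}\label{s:main}

\subsection{The nonlinear model}

Let $W:\R^{3\times3}\to[0,\infty]$ be a Borel function which vanishes on $SO(3)$, is $C^3$ near $SO(3)$, and satisfies
\begin{equation}\label{W}
W(RFR')=W(F)\quad\text{for }R,R'\in SO(3),\qquad W(F)\ge c\dist^2(F,SO(3))
\end{equation}
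with $c>0$. Let $Q=D^2W(\Id)$. Young's modulus is $\alpha=\min\{Q(G):G\in\R^{3\times3}_{\rm sym},\ G_{11}=1\}$. The minimizer is $\diag(1,-\bar\nu,-\bar\nu)$, where $\bar\nu$ is Poisson's ratio.

Fix a crack size $a>0$ and a ratio $w\ge3$. With $I_h=(-\frac h2,\frac h2)$ set
$$\Omega=(-l,l)\times(0,wa)\times I_h,\qquad \Omega'=(-2l,2l)\times(0,wa)\times I_h .$$
We use the energy and the boundary conditions of the tension test in \cite{F1}, now in three dimensions:
\begin{gather*}
E_\eps(y)=\frac1\eps\int_\Omega W(\nabla y)+\cH^2(J_y),\\
\mathcal A(\delta)=\{y\in SBV(\Omega',\R^3):\ y_1=(1+\delta)x_1\text{ for }|x_1|>l\}.
\end{gather*}
Here $\eps>0$ is a material length and $\delta>0$ is the applied strain. We refer to \cite{AFP} for $BV$ and $SBV$.

For small $\delta$ the optimal uncracked state is homogeneous, with gradient $F_\delta=\diag(1+\delta,\mu,\mu)$; see Lemma \ref{l:W}. The \emph{released energy} per unit thickness of a deformation $y$, and of a Borel set $K\subset\Omega'$, is
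\begin{gather*}
\cR(y)=\frac1h\int_\Omega\big(W(F_\delta)-W(\nabla y)\big),\\
\cR(K)=\sup\{\cR(y):\ y\in\mathcal A(\delta),\ \cH^2(J_y\setminus K)=0\}.
\end{gather*}
Thus $E_\eps(y)-E_\eps(F_\delta x)=\cH^2(J_y)-h\cR(y)/\eps$. A crack $K$ of area $ah$ releases more than its surface energy exactly if $\cR(K)>\eps a$. We introduce the edge notch of depth $a$ and a box around it,
$$N=\{0\}\times(0,a]\times I_h,\qquad B=[-a,a]\times(0,a]\times I_h .$$
Clearly $\cR(B)$ bounds the energy released by any flaw contained in $B$.

\subsection{The released energy}

\begin{theorem}\label{th:scaling}
There are $\delta_0,c,C>0$, depending only on $W$ and $w$, such that for $0<\delta\le\delta_0$, $0<h\le a$ and $l\ge a\delta^{-1/2}$,
$$c\,\delta^2a^2H_*\le\cR(N)\le\cR(B)\le C\,\delta^2a^2H_*,\qquad
H_*:=\min\Big\{1+\frac{a\sqrt\delta}h,\ \frac1{\sqrt\delta}\Big\}.$$
\end{theorem}

In particular, as $\delta\to0$, the released energy has the order $\delta^2a^2$ of the linearized theory if and only if $\delta a^2/h^2$ stays bounded. For $\delta\gg h/a$ we obtain the constant and the optimality of the notch among all cracks.

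\begin{theorem}\label{th:sharp}
For every $\eta>0$ there is $w_0$, and for every $w\ge w_0$ there is $\lambda_0$, with the following property. Fix $\lambda\ge\lambda_0$ and let $l=\lambda a\delta^{-1/2}$. If $\delta$ and $h/(a\delta)$ are sufficiently small, then
$$\Big(\frac8{3\pi}-\eta\Big)\alpha\delta^{3/2}a^2\le\cR(N)\le\sup_{\cH^2(K)\le ah}\cR(K)\le\Big(\frac8{3\pi}+\eta\Big)\alpha\delta^{3/2}a^2 .$$
\end{theorem}

The sets $K$ may be disconnected, may be spread over the whole plate or the grips, and need not cut through the thickness.

\begin{rem}
{\normalfont The deformations which give the lower bounds are piecewise smooth, satisfy $\dist(\nabla y,SO(3))=O(\delta)$ uniformly, and equal $F_\delta x$ for $|x_1|\ge l$. Both theorems therefore also hold for fully clamped ends, and under a bound $|\nabla y|\le M$ with $M$ large, as imposed in \cite{F1}. Theorem \ref{th:sharp} also holds in the class of injective deformations; see Remark \ref{r:inj}.}
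\end{rem}

\subsection{Application: Cleavage laws}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{th:scaling} set
$$\delta_{\rm crit}=\min\Big\{\Big(\frac\eps a\Big)^{1/2},\ \max\Big\{\Big(\frac{\eps h}{a^2}\Big)^{2/5},\Big(\frac\eps a\Big)^{2/3}\Big\}\Big\}.$$
There is $C=C(W,w)$ such that $\cR(B)<\eps a$ if $\delta\le\delta_{\rm crit}/C$, and $\cR(N)>\eps a$ if $\delta\ge C\delta_{\rm crit}$.
\end{corollary}

\Proof The quantity $\delta^2H_*$ is comparable to $f(\delta)=\max\{\delta^2,\min\{\delta^{5/2}a/h,\delta^{3/2}\}\}$. We have $f(\delta_{\rm crit})=\eps/a$ and $f(s\delta)\ge s^{3/2}f(\delta)$ for $s\ge1$. \eop

For $\eps\le h$ the three regimes are
$$\delta_{\rm crit}=\begin{cases}(\eps/a)^{1/2}&\text{if }h\le a\le h^{4/3}\eps^{-1/3},\\
(\eps h/a^2)^{2/5}&\text{if }h^{4/3}\eps^{-1/3}\le a\le h^3\eps^{-2},\\
(\eps/a)^{2/3}&\text{if }a\ge h^3\eps^{-2}.\end{cases}$$
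For any fixed $\eps$ and $h$ we have $h/(a\delta_{\rm crit})\to0$ as $a\to\infty$. So Theorem \ref{th:sharp} describes the large size limit of every plate. In the sense of that theorem, the least strain at which a crack of area $ah$ pays for its surface energy is asymptotically
$$\Big(\frac{3\pi\eps}{8\alpha a}\Big)^{2/3}.$$

\section{Preliminaries}\label{s:pre}

By scaling we assume $a=1$ from now on. Constants $c,C$ may change from line to line.

\begin{lemma}\label{l:W}
(i) For small $\delta>0$ there are $\mu=1-\bar\nu\delta+O(\delta^2)$ and $\sigma=\alpha\delta+O(\delta^2)$ such that $F_\delta=\diag(1+\delta,\mu,\mu)$ satisfies $DW(F_\delta)=\sigma\e_1\otimes\e_1$ and
\begin{equation}\label{calib}
W(F)\ge W(F_\delta)+\sigma(F_{11}-1-\delta)\qquad\text{for all }F.
\end{equation}
(ii) Let $d=\dist(F,SO(3))$. Then $(|F^T\e_1|-1)_+\le d$, and for small $d$,
$$W(F)\ge\Big(\frac\alpha2-Cd\Big)(|F^T\e_1|-1)_+^2 .$$
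\end{lemma}

\Proof The form $Q$ is positive definite on symmetric matrices. Isotropy and the implicit function theorem give $\mu$ and $\sigma$. As $F_{11}\le1+d$, inequality \eqref{calib} follows from \eqref{W} if $d\ge C\delta$. If $d\le C\delta$, replace $F$ by the diagonal matrix of its singular values, the largest one first. This leaves $W$ unchanged and does not decrease $F_{11}$. Since $W$ is convex on the diagonal matrices near $\Id$, \eqref{calib} follows.

The first claim in (ii) is clear. For the second let $U=\sqrt{F^TF}$, with largest eigenvalue $\lambda_{\max}\ge|F^T\e_1|$. Then $W(F)\ge(\frac12-Cd)Q(U-\Id)$, and $Q(U-\Id)\ge\alpha(\lambda_{\max}-1)^2$ by isotropy. \eop

The next lemma is a standard consequence of the rigidity estimate of \cite{FJM}. That estimate states that on a bounded Lipschitz domain $\min_{R\in SO(3)}\|\nabla y-R\|_{L^2}\le C\|\dist(\nabla y,SO(3))\|_{L^2}$, with a scale invariant constant.

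\begin{lemma}\label{l:rig}
Let $P\subset\R^2$ be a rectangle with sides at least $h$, let $y\in H^1(P\times I_h,\R^3)$, and let $D=\frac1h\int\dist^2(\nabla y,SO(3))$. There is a smooth $\tilde R:P\to\R^{3\times3}$ with $|\tilde R|\le C$ and
$$\frac1h\int_{P\times I_h}|\nabla y-\tilde R|^2+h^2\int_P|\nabla\tilde R|^2\le CD,$$
where $C$ is universal.
\end{lemma}

\Proof Cover $P$ by squares of side $h$ contained in $P$, with bounded overlap, such that consecutive squares in each row and column share at least half their area. Apply the rigidity estimate on each corresponding cube. The rotations of neighboring cubes can be compared on their intersection. Join them by a partition of unity whose gradients are $O(1/h)$. \eop

\section{The limiting problem}\label{s:limit}

Let $\Sigma=(0,\infty)^2$, with coordinates $(t,x)$, and define
$$\cF(v)=\frac12\int_\Sigma\Big(1-\big(1+v_t+\tfrac12v_x^2\big)^2\Big),\qquad
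\Psi(p)=\frac{p^2}{2(1+p)}\quad(p>-1).$$
The function $\Psi$ is convex and satisfies $\frac12(p-1)\le\Psi(p)\le\frac12p$ for $p\ge0$. Part (i) of the following result provides a displacement, and part (ii) a stress field in Lagrangian form.

\begin{proposition}\label{p:limit}
(i) For every $\eta>0$ there is $0\le v\in C_c^\infty(\R^2)$, vanishing near $\{0\}\times[1,\infty)$, with $\cF(v)\ge\frac4{3\pi}-\eta$.

(ii) Let $1<b<b_1$. There is $\Lambda\ge1$ such that for all small $\kappa>0$ there is $Z=Z(t,m)\in C_c^\infty((-\Lambda,\Lambda)^2)$, odd in $m$, with
\begin{gather*}
|Z_t|\le\Lambda,\qquad 1+Z_m\ge\frac1\Lambda,\qquad
Z_m\ge\frac b\kappa\ \text{ for }|t|\le\frac1\Lambda,\ |m|\le\kappa,\\
\int_{\R^2}\Big(\frac12Z_t^2+\Psi(Z_m)\Big)\le\frac{16}{3\pi}b_1^2 .
\end{gather*}
\end{proposition}

\Proof We first construct an exact solution for a notch of depth $\pi/2$.

\smallskip
\emph{Step I: The stressed region.} For $s>0$ and $0<\tau<1$ put $\Delta=(1+s^2)(s^2+\tau^2)$ and
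\begin{align*}
t&=\frac\tau\Delta,& x&=\arctan s+\frac{s(1+s^2-2\tau^2)}\Delta,& m&=\frac{s(1-\tau^2)^2}{s^2+\tau^2},\\
q&=-2s\tau,& r&=(1+s^2)(1-\tau^2),& v&=\frac{\tau(s^2+\tau^2+3s^2\tau^2)}\Delta .
\end{align*}
Let $\chi=-2\tau(1+s\arctan s)$ and $\xi=x-qt=\arctan s+s/(s^2+\tau^2)$. Direct computation gives
$$d\chi=\xi\,dq+t\,dr,\qquad dm=r(d\xi+t\,dq),\qquad v=qx+(r-1-\tfrac12q^2)t-\chi .$$
Hence
\begin{equation}\label{forms}
dv=q\,dx+(r-1-\tfrac12q^2)\,dt,\qquad dm=r(dx-q\,dt).
\end{equation}
We have $t_s<0$ and $m_\tau<0$, while $t_\tau$ and $-m_s$ have the sign of $s^2-\tau^2$. So $(s,\tau)\mapsto(t,m)$ has positive Jacobian. This map is proper into $(0,\infty)^2$: at the boundary of the parameter domain $t$ or $m$ tends to zero, except at $(s,\tau)=0$, where $t^2+m^2\to\infty$. It is therefore a covering of $(0,\infty)^2$, and thus a diffeomorphism.

Write $x=X(t,m)$. By \eqref{forms}, $X_m=1/r$ and $X_t=q$. Consequently $(s,\tau)\mapsto(t,x)$ is a diffeomorphism onto $\{t>0,\ x>x_*(t)\}$, where $x_*(t)=X(t,0+)$. The boundaries correspond as follows.
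\begin{itemize}
\item $\tau=0$ gives $\{0\}\times(\frac\pi2,\infty)$, where $v=q=0$.
\item $s=0$ gives $(1,\infty)\times\{0\}$, where $q=0$ and $r=1-t^{-2}$.
\item $\tau=1$ gives the curve $x=x_*(t)$, $0<t<1$, where $r=0$, $t=(1+s^2)^{-2}$ and $x_*=\arctan s+s(s^2-1)(1+s^2)^{-2}$.
\item $s\to\infty$ gives the tip $(0,\frac\pi2)$, and $(s,\tau)\to0$ gives infinity. In both cases $v\to0$.
\end{itemize}

\emph{Step II: The unloaded region.} Let $0<t<1$ and $0<x<x_*(t)$, and define $s(t)$ by $t=(1+s(t)^2)^{-2}$. The function
$$\ell(s)=2(1+s\arctan s)-2sx-2s^2t-t$$
satisfies $\ell''=4(1+s^2)^{-2}-4t>0$ on $[0,s(t))$, $\ell'(0)=-2x<0$ and $\ell'(s(t))=2(x_*(t)-x)>0$. Let $s_-$ be its minimum point on $[0,s(t)]$, and set $v=\ell(s_-)$ and $r=0$. Then $v_x=-2s_-$ and $v_t=-1-2s_-^2$. The values of $v$ and $\nabla v$ match those of Step I on the curve $x=x_*(t)$.

The equation $\ell'(s_-)=0$ and the bound $s_-\le s(t)$ show that $s_-\to\infty$ only at the tip. There $v\to0$. Indeed, $v\ge0$ since $v_x<0$, and for every fixed $s$ the upper limit of $v$ is at most $2(1-s\arctan\frac1s)$.

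Thus $v\in C^1(\Sigma)$ is positive and has bounded gradient away from the tip. Moreover,
$$r=1+v_t+\tfrac12v_x^2,\qquad \operatorname{div}j=0\quad\text{for }j:=(r,rv_x).$$
The normal component of $j$ vanishes on $\{x=0\}$ and on $\{0\}\times(0,\frac\pi2)$.

\smallskip
\emph{Step III: The value.} Let $f=\frac12(r-1)^2+\frac12rv_x^2=\frac12(1-r^2)+j\cdot\nabla v$. We claim that
\begin{equation}\label{value}
\int_\Sigma f=\frac\pi3 .
\end{equation}
With $\mathbf z=(t,x-\frac\pi2)$, consider the continuous field
$$Y=\tfrac12(1-r^2)\mathbf z+(\mathbf z\cdot\nabla v+v)j .$$
Since $r\nabla r=D^2v\,j$, we have $\operatorname{div}Y=2f$. The flux of $Y$ through $\{t=0\}$ vanishes.

Near the tip, in the stressed region, $|\mathbf z|=O(s^{-3})$, $t=O(s^{-4})$, $v=O(s^{-2})$, $r,v_t=O(s^2)$ and $v_x=O(s)$. Hence $|Y|=O(s)=O(|\mathbf z|^{-1/3})$, and the tip does not contribute. For $\rho=|(t,x)|\to\infty$, expansion at $(s,\tau)=0$ gives $r=1+(x^2-t^2)\rho^{-4}+O(\rho^{-4})$ and $\mathbf z\cdot\nabla v+v=O(\rho^{-2})$. As $x^2-t^2$ has mean zero on quarter circles, infinity does not contribute either. The remaining flux, through $\{x=0\}$, is
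$$\frac\pi2\int_0^\infty\frac{1-r^2}2\,dt=\frac\pi2\Big(\frac12+\frac56\Big)=\frac{2\pi}3 .$$
This proves \eqref{value}. Multiplying $t,x,m,v$ by $2b'/\pi$ gives a solution for the depth $b'$, with $\int_\Sigma f=4b'^2/(3\pi)$.

\smallskip
\emph{Step IV: Proof of (i).} Take $b'=1$. For $\varrho>0$ the function $v^\varrho=(v-\varrho)_+$ is Lipschitz, has bounded support, and vanishes near $\{0\}\times[1,\infty)$. Therefore $\int_\Sigma j\cdot\nabla v^\varrho=0$, and
$$\cF(v^\varrho)=\int_{\{v>\varrho\}}f\to\frac4{3\pi}\qquad\text{as }\varrho\to0 .$$
Reflect $v^\varrho$ evenly in both variables and mollify.

\smallskip
\emph{Step V: Proof of (ii).} Take $b<b'<b_1$ and let $Z^0=X-m$. Changing variables in the stressed region, and using $f=\frac12$ in the unloaded one, we get
\begin{equation}\label{lagr}
\int_0^\infty\!\!\int_0^\infty\Big(\frac12(Z^0_t)^2+\Psi(Z^0_m)\Big)dm\,dt+\frac12\int_0^\infty Z^0(t,0+)\,dt=\frac{4b'^2}{3\pi}.
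\end{equation}
Let $Z^\varrho(t,m)=(Z^0(t,m+\varrho)-\varrho)_+$. By the formula for $m$, on $\{m\ge\varrho\}$ the parameter $s$ is bounded and $\tau$ stays away from $1$. So $q$, $r$ and $1/r$ are bounded there. Also $Z^0=O(s)\to0$ at infinity. Hence $Z^\varrho$ is Lipschitz with bounded support, and $1+Z^\varrho_m$ has a positive lower bound. Since
$$Z^\varrho(t,0)\le Z^0(t,0+)+\int_0^\varrho(Z^0_m-1)_+\,dm\le Z^0(t,0+)+2\int_0^\varrho\Psi(Z_m^0)\,dm,$$
the left side of \eqref{lagr} does not increase when $Z^0$ is replaced by $Z^\varrho$.

As $Z^\varrho(0,0)\to b'$, we can fix $\varrho$ and $b''>b$ with $Z^\varrho(t,0)\ge b''$ for small $t$. Put $\kappa'=\kappa b''/b$ and define
$$Z=\frac m{\kappa'}Z^\varrho(t,0)\quad\text{for }0\le m\le\kappa',\qquad Z=Z^\varrho(t,m-\kappa')\quad\text{for }m\ge\kappa' .$$
Since $\Psi(p)\le p/2$ for $p\ge0$, the energy of $Z$ on the quadrant is at most $4b'^2/(3\pi)+C\kappa$. Extend $Z$ evenly in $t$ and oddly in $m$, and mollify on a scale much smaller than $\kappa$. By convexity mollification does not increase the energy. All the stated bounds then hold with $\Lambda$ independent of $\kappa$. \eop

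\section{Curled plates}\label{s:constr}

In this section we prove the lower bounds in Theorems \ref{th:scaling} and \ref{th:sharp}.

\subsection{A general construction}

We identify the $(y_2,y_3)$-plane with $\mathbb C$; a dot denotes the real scalar product. Let $\theta\in C^\infty([0,\infty)\times[0,w])$ satisfy
\begin{equation}\label{theta}
\theta=0\quad\text{for }t\ge\lambda_0,\qquad\theta_t(0,x)=0\quad\text{for }x\ge1 .
\end{equation}
For $0<\beta\le1$ the cross sections of the plate will follow the unit speed curves
$$\gamma(t,x)=w-\int_x^w\tb(t,x')\,dx',\qquad \tb=\exp(i\beta\theta),\quad\nb=i\tb .$$
Set $p=\beta^{-1}\gamma_t$, $p_T=p\cdot\tb$, $p_N=p\cdot\nb$, and
\begin{gather*}
V=\frac1\beta\int_x^wp_T\,dx',\qquad e=V_t+\frac12|p|^2,\\
\cG_\beta(\theta)=\frac12\int_0^{\lambda_0}\!\!\int_0^w\big(1-(1+e)^2\big)\,dx\,dt .
\end{gather*}
Since
\begin{equation}\label{pT}
p_T(t,x)=\int_x^w\theta_t(t,x')\sin\big(\beta\theta(t,x')-\beta\theta(t,x)\big)\,dx',
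\end{equation}
the functions $p$, $V$ and $e$ extend smoothly to $\beta=0$.

\begin{lemma}\label{l:ansatz}
Let $H=\beta/\sqrt\delta$ and $\vartheta=1/H+h\beta/\delta$. If $\vartheta$ is small and $\lambda_0H\le l$, then
$$\cR(N)\ge2\alpha\delta^2H\big(\cG_\beta(\theta)-C\vartheta\big).$$
The smallness condition and $C$ depend only on $W$, $w$, $\lambda_0$ and $\theta$.
\end{lemma}

\Proof We introduce the correctors
$$\Gamma=\int_x^w\big(\bar\nu e+\tfrac12p_T^2\big)\tb\,dx',\qquad
\mathbf b=-\big(\bar\nu e+\tfrac12p_N^2\big)\nb-p_Tp_N\tb .$$
For $x_1>0$, evaluating all functions at $(t,x)=(x_1/H,x_2)$, define
\begin{equation}\label{ansatz}
\begin{split}
y_1&=(1+\delta)x_1+\sqrt\delta\,(\beta V-x_3p_N),\\
(y_2,y_3)&=\mu(\gamma+x_3\nb)+\delta(\Gamma+x_3\mathbf b).
\end{split}
\end{equation}
Extend $y_1$ oddly and $(y_2,y_3)$ evenly in $x_1$. By \eqref{W} the two halves have the same energy. By \eqref{theta}, $p$ and $V$ vanish for $t=0$, $x\ge1$, so $J_y\subset N$. Also $y=F_\delta x$ for $|x_1|\ge\lambda_0H$.

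The numbers $\sqrt\delta$, $h/\sqrt\delta$ and $h/\beta$ are at most $\vartheta$. Differentiating \eqref{ansatz}, we obtain, up to errors $O(\delta\vartheta)$,
\begin{align*}
\partial_1y&=\big(1+\delta(1+V_t),\ \sqrt\delta\,p\big),\\
\partial_2y&=\big(-\sqrt\delta\,p_T,\ (\mu-\delta\bar\nu e-\tfrac\delta2p_T^2)\tb\big),\\
\partial_3y&=\big(-\sqrt\delta\,p_N,\ \mu\nb+\delta\mathbf b\big).
\end{align*}
Therefore $\det\nabla y>0$ and
$$\nabla y^T\nabla y=\Id+2\delta(1+e)\diag(1,-\bar\nu,-\bar\nu)+O(\delta\vartheta).$$
It follows that $W(F_\delta)-W(\nabla y)=\frac12\alpha\delta^2(1-(1+e)^2+O(\vartheta))$. Now integrate over $|x_1|<\lambda_0H$. \eop

\subsection{The lower bound in Theorem \ref{th:scaling}}

\emph{Step I: A profile with $\cG_0(\theta)>0$.} Let $\theta=A(t)x+A_1(t)\theta_1(x)$, where $0\le\theta_1\in C_c^\infty(0,1)$, $\theta_1\not\equiv0$, and $A,A_1$ vanish for $t\ge1$. Suppose $A=1$ near $0$, $A_1(0)=0$ and $\int A_1'^2\le1$. Then \eqref{theta} holds with $\lambda_0=1$, and $\iint|p|^2$ is bounded independently of $A_1$. At $\beta=0$, \eqref{pT} gives
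$$V(0,x)=A_1'(0)\int_x^w\!\!\int_{x'}^w\theta_1(x'')(x''-x')\,dx''dx' .$$
We may take $A_1'(0)$ so large that
$$-\iint e=\int_0^wV(0,x)\,dx-\frac12\iint|p|^2>0 .$$
At $\beta=0$ the function $e$ is quadratic in $\theta$. After multiplying $\theta$ by a small constant we thus have $\cG_0(\theta)=-\iint(e+\frac12e^2)>0$. Fix this $\theta$. Then $\cG_\beta(\theta)\ge c>0$ for all small $\beta$.

\smallskip
\emph{Step II: Large $H_*$.} Let $\beta=\beta_0\min\{1,\delta/h\}$. Then $h\beta/\delta\le\beta_0$ and
$$\beta_0(H_*-1)\le H=\beta_0\min\{\delta^{-1/2},\sqrt\delta/h\}\le l .$$
Choose $\beta_0$ small and then $M$ large. If $H_*\ge M$, Lemma \ref{l:ansatz} gives $\cR(N)\ge c\delta^2H_*$.

\smallskip
\emph{Step III: $H_*\le M$.} Take a smooth $\phi\ge0$ with compact support in $[0,1)^2$ and $\phi(0,\cdot)\not\equiv0$. For $0<s<1$ set $y=F_\delta x+s\delta\operatorname{sgn}(x_1)\phi(|x_1|,x_2)\e_1$. Taylor expansion at $F_\delta$ gives
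$$\cR(y)\ge2s\sigma\delta\int_0^1\phi(0,x_2)\,dx_2-Cs^2\delta^2 .$$
For a small fixed $s$ this is at least $c\delta^2$, as required. \eop

\subsection{The lower bound in Theorem \ref{th:sharp}}\label{s:scroll}

We roll the plate into a tight scroll. The material can then slide along its cross section at almost no cost in normal velocity.

Take $v$ from Proposition \ref{p:limit}(i), with $\eta/4$ in place of $\eta$. Choose $w_0$ and $\lambda_1$ such that $v$ is supported in $\{|t|<\lambda_1,\ |x|<w_0\}$, and let $w\ge w_0$. Let $\Phi$ solve
$$\Phi_t+v_x\Phi_x=0,\qquad \Phi(t,x)=\Phi_0(x)\quad\text{for }t\ge\lambda_1,$$
where $\Phi_0$ is any smooth function with $\Phi_0'>0$. Then $\Phi$ is smooth and $\Phi_x>0$. Put $\beta=1$ and $\theta=k\Phi$ for $t\le\lambda_1$. The second condition in \eqref{theta} holds. Integration by parts gives
$$\tb^{-1}p=\tb^{-1}\int_x^wv_x\,\partial_x\tb\,dx'=-v_x-\rho_k,\qquad
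\rho_k:=\tb^{-1}\int_x^wv_{xx}\tb\,dx' .$$
We integrate by parts twice more, using $\tb=(ik\Phi_x)^{-1}\partial_x\tb$. This yields
$$\rho_k=\frac{a_1}k+\frac{a_2}{k^2}+\frac{\tb^{-1}}{k^2}\int_x^wa_3\tb\,dx',$$
with smooth $a_1,a_2,a_3$ independent of $k$. So $\rho_k$ and $\partial_t\rho_k$ are $O(1/k)$. Hence, uniformly for $t\le\lambda_1$,
$$V=v+O(1/k),\qquad e=v_t+\tfrac12v_x^2+O(1/k).$$

For $t\ge\lambda_1$ we unroll the scroll. Set $\theta=k\Phi_0(x)\psi((t-\lambda_1)/T)$, where $\psi\ge0$ is smooth, equals $1$ near $0$ and vanishes on $[1,\infty)$. For fixed $k$ we have $e=O(T^{-2})$ in this region, which therefore contributes $O(1/T)$ to $\cG_1$. Choosing first $k$ and then $T$ large, we obtain $\cG_1(\theta)\ge\frac4{3\pi}-\frac\eta3$ with $\lambda_0=\lambda_1+T$. Lemma \ref{l:ansatz}, with $H=\delta^{-1/2}$ and $\vartheta=\sqrt\delta+h/\delta$, gives the claim. \eop

\begin{rem}\label{r:inj}
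{\normalfont This deformation can be made injective. Take $\Phi_0(x)=\exp(nx)$ with $n$ so large that $\Phi_{xx}>0$. Each curve $\gamma(t,\cdot)$ is then straight or has strictly increasing positive curvature. By the Tait--Kneser theorem \cite{GTT} it is a simple arc. If two points with $x_1>0$ have the same image, \eqref{ansatz} shows that their distance tends to zero with $\delta$ and $h$. On the segment between them $\nabla y$ is close to one rotation, so they coincide.

To separate the two halves we arrange $y_1>0$ for $x_1>0$. Let $x_0<1$ be such that $v(0,\cdot)=0$ near $[x_0,w]$. Add to $v$ a small multiple of $\exp(-1/(x_0-x)_+)$, cut off in $t$ and for $x<0$. Then $v(0,\cdot)>0$ on $[0,x_0)$, and $v_{xx}/\Phi_x$ is nonnegative and nonincreasing near $x_0$ at $t=0$. There
$$V_{xx}(0,x)=k\Phi_x\int_x^wv_{xx}(0,x')\sin\big(k\Phi(0,x')-k\Phi(0,x)\big)\,dx'\ge0 .$$
So $V(0,\cdot)\ge0$ near $x_0$, and on all of $[0,w]$ if $k$ is large. Finally add $\delta\operatorname{sgn}(x_1)\phi(|x_1|,x_2)$ to $y_1$, with $\phi$ as in Step III above and $\phi(0,\cdot)=1$ on $[0,x_0]$. This term dominates $\sqrt\delta x_3p_N$ at $x_1=0$ and changes $\cR$ by $O(\delta^2)$. As $\partial_1y_1>0$, we get $y_1>0$ for $x_1>0$.}
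\end{rem}

\section{The upper bound in the scaling law}\label{s:upper}

Let $y\in\mathcal A(\delta)$ have finite elastic energy and $\cH^2(J_y\setminus B)=0$. Let $R(x)$ be a measurable choice of a rotation closest to $\nabla y(x)$, and put
$$d=|\nabla y-R|,\qquad\omega=R\e_1-\e_1,\qquad v=y_1-(1+\delta)x_1 .$$
Then $R_{11}=1-\frac12|\omega|^2$ and $|R_{12}|=|R\e_2\cdot\omega|\le|\omega|$. We write $\bar y$ for the average of $y$ over $x_3$.

\smallskip
\emph{Step I: A tensile stress which avoids the flaw.} Choose a smooth $\zeta$ such that $1-\zeta$ is nonnegative, is supported in $(1,w-1)$, is symmetric about $w/2$, and has integral $w$. Then $\zeta$ is orthogonal to affine functions on $(0,w)$. So $\zeta=\varphi''$ with $\varphi=\varphi'=0$ at $0$ and $w$.

For $2\le L\le l$ take a smooth $\chi(x_1)\in[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-L,L)$, with
$$|\chi'|\le\frac CL\sqrt{1-\chi},\qquad|\chi''|\le\frac C{L^2}.$$
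One may take for $1-\chi$ the square of a cutoff function. The function $r=1-\chi(x_1)\zeta(x_2)$ vanishes on $B$ and satisfies $1-\chi\le r\le C$. Define
$$D=\frac1h\int_{\{|x_1|<L\}}d^2,\qquad T=\frac\delta h\int_{\{|x_1|<L\}}r|\omega|^2 .$$
Since $\partial_1v\le d-\frac12|\omega|^2$, \eqref{W} gives
$$W(\nabla y)-W(F_\delta)-\sigma r\partial_1v\ge c_1\big(d^2+\delta r|\omega|^2\big)-C\delta^2$$
with $c_1>0$. For $|x_1|>L$ the left side is nonnegative by \eqref{calib}. Consequently
\begin{equation}\label{basic}
\cR(y)\le C\delta^2L-c_1(D+T)+C\delta|I|,\qquad I:=\frac1h\int_\Omega r\,\partial_1v .
\end{equation}
The function $rv$ has no jumps and vanishes at $x_1=\pm l$. We integrate by parts in $x_1$ and then in $x_2$, and find
\begin{equation}\label{I}
I=-\int_P\partial_2\psi\;\partial_2\bar y\cdot\e_1,\qquad\psi:=\chi'(x_1)\varphi(x_2),
\end{equation}
where $P=\{1<|x_1|<L\}\times(0,w)$. Note that $\psi=0$ on $\partial P$, and that $|\psi|+|\partial_2\psi|\le C\sqrt r/L$ and $\|\nabla\psi\|_{L^2(P)}\le C$.

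\smallskip
\emph{Step II: The bound without bending.} From \eqref{I} and $|\partial_2y_1|\le|\omega|+d$ we get $|I|\le CL^{-1/2}(\sqrt{T/\delta}+\sqrt D)$. Young's inequality in \eqref{basic} yields $\cR(y)\le C\delta^2L+C\delta/L$. With $L=\delta^{-1/2}$,
\begin{equation}\label{memb}
\cR(y)\le C\delta^{3/2}.
\end{equation}

\emph{Step III: The bound with bending.} Apply Lemma \ref{l:rig} on both components of $P$. Let $b_1,b_2$ be the first two columns of $\tilde R$, and write $\partial_i\bar y=b_i+f_i$. With norms in $L^2(P)$,
\begin{gather*}
\|f_i\|+\|b_1\cdot b_2\|+\big\||b_2|^2-1\big\|+h\|\nabla b_i\|\le C\sqrt D,\\
\|\psi(b_1-\e_1)\|\le\frac CL\big(\sqrt{T/\delta}+\sqrt D\big).
\end{gather*}
By \eqref{I},
\begin{equation}\label{split}
I=\int\psi\,\partial_2b_2\cdot b_1-\int\psi\,\partial_2b_2\cdot(b_1-\e_1)+O(\sqrt D).
\end{equation}
The second integral is a product of curvature and tilt. Its modulus is at most $\frac C{hL}(\sqrt{DT/\delta}+D)$. The first integral is controlled by the strain. Indeed, it equals
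$$-\int\partial_2\psi\;b_1\cdot b_2-\int\psi\,b_2\cdot\partial_2b_1 .$$
The identity $\int\partial_1\bar y\cdot\partial_2(\psi b_2)=\int\partial_2\bar y\cdot\partial_1(\psi b_2)$ gives
$$\int\psi\,b_2\cdot\partial_2b_1=-\frac12\int\partial_1\psi\,(|b_2|^2-1)+O\big(\sqrt D\,\|\nabla(\psi b_2)\|\big),$$
and $\|\nabla(\psi b_2)\|\le C+C\sqrt D/(hL)$. Inserting these estimates in \eqref{split}, we conclude that
$$\delta|I|\le C\delta\sqrt D+C\frac{\sqrt\delta}{hL}(D+T).$$

Let $L=M(1+\sqrt\delta/h)$ with a large constant $M\ge2$. If $L\le\delta^{-1/2}$, this choice is admissible, and the last term is absorbed in \eqref{basic}. We obtain $\cR(y)\le C\delta^2L\le C\delta^2H_*$. Otherwise $\delta^{-1/2}\le MH_*$, and \eqref{memb} gives the same bound. This completes the proof of Theorem \ref{th:scaling}. \eop

\section{The sharp upper bound for arbitrary cracks}\label{s:arb}

Fix $1<b<b_1$, take $\Lambda$ from Proposition \ref{p:limit}(ii), and let $w>\Lambda$ and $\lambda>0$. Let $\delta_k\to0$, $h_k\to0$ and $l_k=\lambda\delta_k^{-1/2}$. Let $y^k\in\mathcal A(\delta_k)$ satisfy $\cH^2(J_{y^k})\le h_k$. As $b_1>1$ is arbitrary, the proof of Theorem \ref{th:sharp} is complete once we show
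\begin{equation}\label{goal}
\limsup_{k\to\infty}\frac{\cR(y^k)}{\alpha\delta_k^{3/2}}\le\frac8{3\pi}b_1^2 .
\end{equation}
We may assume that $\cR(y^k)\ge0$ and that the upper limit is a limit. We pass to subsequences without relabeling. Let $S=(-\lambda,\lambda)\times(0,w)$ and $S'=(-2\lambda,2\lambda)\times(0,w)$, with coordinates $(t,x)$.

\subsection{Compactness of the longitudinal displacement}

\begin{lemma}\label{l:comp}
There are $u\in BV(S')$, $g\in L^2(S')$, and a rectifiable set $J\subset S'$ with normal $(1,0)$ and $\cH^1(J)\le1$, such that $u=t$ for $|t|>\lambda$, $D_xu=u_x\mathcal L^2$ with $u_x\in L^2$, and
\begin{gather}
D_tu\le\big(g-\tfrac12u_x^2\big)\mathcal L^2+4\lambda\,\cH^1\lfloor J,\label{sub}\\
\lim_{k\to\infty}\frac{\cR(y^k)}{\alpha\delta_k^{3/2}}\le\lambda w-\frac12\int_Sg^2 .\label{lsc}
\end{gather}
\end{lemma}

\Proof \emph{Step I: Rescaling.} We omit the index on $\delta$ and $h$, and use the variables $(t,x,z)=(\sqrt\delta x_1,x_2,x_3/h)\in S'\times I_1$. Then
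$$\frac{\cR(y^k)}{\delta^{3/2}}=\frac1{\delta^2}\int_{S\times I_1}\big(W(F_\delta)-W(\nabla y^k)\big).$$
In particular $\int_{S\times I_1}\dist^2(\nabla y^k,SO(3))\le C\delta^2$. By Lemma \ref{l:W}(ii), the functions $g_k=\delta^{-1}(|\nabla y^k_1|-1)_+$ are bounded in $L^2(S'\times I_1)$. Let $g$ be the $z$-average of their weak limit. The subset of $S\times I_1$ where $\dist(\nabla y^k,SO(3))>\sqrt\delta$ has measure $O(\delta)$. Setting $g_k=0$ there does not change the weak limit. Hence Lemma \ref{l:W}(ii) and convexity give \eqref{lsc}.

Let $u_k$ be the truncation of $\delta^{-1/2}(y_1^k-x_1)$ at $\pm2\lambda$. Then $u_k=t$ for $|t|>\lambda$. Where no truncation occurs,
$$\nabla y_1^k=\big(1+\delta\partial_tu_k,\ \sqrt\delta\,\partial_xu_k,\ \sqrt\delta\,h^{-1}\partial_zu_k\big).$$
Squaring $|\nabla y_1^k|\le1+\delta g_k$ gives
\begin{equation}\label{HJ}
\partial_tu_k+\frac12(\partial_xu_k)^2+\frac1{2h^2}(\partial_zu_k)^2\le g_k+\frac\delta2g_k^2 .
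\end{equation}
This also holds where $u_k$ is truncated, because $g_k\ge0$. The bound on the crack area implies
\begin{equation}\label{area}
\int_{J_{u_k}}\Big(\nu_t^2+\frac{\nu_x^2}\delta+\frac{\nu_z^2}{\delta h^2}\Big)^{1/2}d\cH^2\le1,
\end{equation}
where $\nu$ is the normal of $J_{u_k}$.

\smallskip
\emph{Step II: Compactness.} By \eqref{area} and $|u_k|\le2\lambda$, the jump part of $Du_k$ is bounded, and its $x$- and $z$-components tend to zero. Since $D_tu_k(S'\times I_1)=4\lambda w$, we have $\int\partial_tu_k\ge-C$. Together with \eqref{HJ} this bounds $\partial_tu_k$ in $L^1$, and $\partial_xu_k$ and $h^{-1}\partial_zu_k$ in $L^2$. Therefore $u_k\to u$ in $L^1$ and almost everywhere, with $u=u(t,x)\in BV(S')$. Moreover $D_xu=u_x\mathcal L^2$, where $u_x$ is the weak $L^2$-limit of $\partial_xu_k$. In particular $J_u$ can be oriented by the normal $(1,0)$. Let $J=\{u^+>u^-\}\subset J_u$.

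\smallskip
\emph{Step III: Proof of \eqref{sub}.} We use a one-sided form of the chain rule argument in \cite{AM}. Let $\varpi$ be the weak$^*$ limit of the projections onto $S'$ of the measures $|\nu_t|\cH^2\lfloor J_{u_k}$. Then $\varpi(S')\le1$. For a nondecreasing $\phi\in C^1(\R,[0,1])$, \eqref{HJ} gives
$$D_t\phi(u_k)\le\phi'(u_k)\Big(g_k+\frac\delta2g_k^2-\frac12(\partial_xu_k)^2\Big)\mathcal L^3+|\nu_t|\cH^2\lfloor J_{u_k}.$$
By weak lower semicontinuity, in the limit
$$D_t\phi(u)\le\phi'(u)\big(g-\tfrac12u_x^2\big)\mathcal L^2+\varpi .$$
Let $\phi$ run through a countable family which contains all rational translates and dilates of a smooth step from $0$ to $1$. Then $\sup_\phi\phi'(s)=\infty$ for every $s$, and $\sup_\phi(\phi(s')-\phi(s))=1$ for $s'>s$. We apply the $BV$ chain rule and compare the three parts of the measures. The absolutely continuous parts give $\partial_tu\le g-\frac12u_x^2$. The Cantor parts give $D_t^cu\le0$. The jump parts give $\cH^1\lfloor J\le\varpi$. Since $|u|\le2\lambda$, the lemma follows. \eop

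\subsection{A stress field which avoids the crack}

\begin{lemma}\label{l:flow}
Let $J$ be as in Lemma \ref{l:comp} and let $\epsilon>0$. There are smooth functions $r>0$ and $q$ on $\R\times[0,w]$ with
\begin{gather*}
r_t+(rq)_x=0,\qquad q(t,0)=q(t,w)=0,\qquad\int_0^wr\,dx=w,\\
\int_Jr\,d\cH^1\le\epsilon,\qquad\int_{\R\times(0,w)}\Big(\frac12(r-1)^2+\frac12rq^2\Big)\le\frac8{3\pi}b_1^2 .
\end{gather*}
\end{lemma}

\Proof If $\cH^1(J)=0$, take $r=1$ and $q=0$. Otherwise let $0<\eta<\cH^1(J)$ be so small that
\begin{equation}\label{eta}
\frac b{1+\eta}-\Lambda\eta\ge1,\qquad\Lambda\eta\le\min\Big\{1,\frac\epsilon2\Big\}.
\end{equation}
At almost every point $J$ has density one and its approximate tangent is parallel to the $x$-axis. By the Vitali covering theorem there are finitely many rectangles
$$P_i=\{|t-t_i|\le\eta\rho_i,\ |x-x_i|\le\rho_i\},\qquad i=1,\dots,n,$$
with $\sum_i2\rho_i\le1+\eta$ and $\cH^1(J\setminus\bigcup_iP_i)\le\eta$. Put $c_i=\rho_i/\sum_j2\rho_j$. Then $\sum_i2c_i=1$ and $c_i\ge\rho_i/(1+\eta)$.

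Take $Z$ from Proposition \ref{p:limit}(ii), with $\kappa$ to be chosen last. Extend it $2w$-periodically in $m$. For $(m_1,\dots,m_n)\in\R^n$ define
$$X(t,m)=m+\sum_ic_i\big(Z(t-t_i,m-m_i)+Z(t-t_i,m+m_i)\big).$$
The function $X-m$ is odd and $2w$-periodic in $m$, so $X(t,0)=0$ and $X(t,w)=w$. Moreover $X_m\ge1/\Lambda$ and $|X_t|\le\Lambda$. By convexity,
\begin{equation}\label{conv}
\int_{\R\times(0,w)}\Big(\frac12X_t^2+\Psi(X_m-1)\Big)\le\frac8{3\pi}b_1^2 .
\end{equation}
The map $(m_i)_i\mapsto(x_i+m_i-X(t_i,m_i))_i$ is continuous and bounded on $\R^n$. By Brouwer's theorem we can choose the $m_i$ such that $X(t_i,m_i)=x_i$ for all $i$.

Define $r(t,X)=1/X_m$ and $q(t,X)=X_t$. The three identities in the statement hold, and the energy bound is \eqref{conv} after a change of variables. It remains to estimate $r$ on $J$.

Let $|t-t_i|\le\eta\rho_i$. For $|m-m_i|\le\kappa$ we have $X_m\ge c_ib/\kappa$, because $X_m$ is a convex combination of positive terms $1+Z_m$. Also $|X(t,m_i)-x_i|\le\Lambda\eta\rho_i$. By \eqref{eta}, the image of $[m_i-\kappa,m_i+\kappa]$ under $X(t,\cdot)$ therefore contains $[x_i-\rho_i,x_i+\rho_i]$. So $r\le\kappa/(c_ib)$ on $P_i$, while $r\le\Lambda$ everywhere. Thus
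$$\int_Jr\,d\cH^1\le\Lambda\eta+\max_i\frac\kappa{c_ib}\le\epsilon$$
for small $\kappa$. \eop

\noindent{\em Proof of \eqref{goal}.} Let $r,q$ be as in Lemma \ref{l:flow}. We integrate the divergence free field $(r,rq)$ against $Du$ on $\hat S=[-\lambda,\lambda]\times(0,w)$. The outer traces of $u$ at $t=\pm\lambda$ are $\pm\lambda$. By \eqref{sub} and Young's inequality,
\begin{align*}
2\lambda w&=\int_{\hat S}r\,dD_tu+\int_Srq\,u_x\\
&\le\int_S\Big(rg+\frac12rq^2\Big)+4\lambda\epsilon
\le\frac12\int_S\big(g^2+r^2+rq^2\big)+4\lambda\epsilon .
\end{align*}
Since $\int_Sr=|S|=2\lambda w$, we have $\int_Sr^2=\int_S(r-1)^2+2\lambda w$. Hence
$$\lambda w-\frac12\int_Sg^2\le\frac8{3\pi}b_1^2+4\lambda\epsilon .$$
Letting $\epsilon\to0$ and using \eqref{lsc} gives \eqref{goal}. Together with Section \ref{s:scroll} this proves Theorem \ref{th:sharp}. \eop

\end{document}
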